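# Infinite critical disorder in the 2D $t$-$V$ model with dilute pinned sites

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study interacting spinless fermions on the disordered square lattice when a fraction $p$ of the sites is pinned, so that no particle hops on or off them. For $p=0$, a neural-network study of 16 sites placed the onset of full many-body localization at $W_c\sim9.8$. We prove that in the thermodynamic limit $W_c=\infty$ for every $p>0$ at which the mobile sites percolate, and $W_c=0$ otherwise. In the percolating regime there is almost surely no complete set of quasi-local integrals of motion, however slowly their tails may decay. The obstruction is explicit: every large $L\times L$ sample has exact eigenstates in which one fermion is shared between two sites a distance of order $L$ apart. Such states also occur without pinning, for a potential distribution arbitrarily close to the uniform one. No thermal region or level-statistics hypothesis is assumed.

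## I. Introduction

A disordered quantum system is fully many-body localized (MBL) when its eigenstates are labelled by a complete set of quasi-local conserved occupation numbers, called l-bits [1,2]. The critical disorder $W_c$ is the strength beyond which this description applies. In an energy-resolved phase diagram it corresponds to the tip of the mobility edge.

Numerical estimates of $W_c$ rest on finite samples. Chen [3] trained convolutional neural networks on eigenstates of the fermionic $t$-$V$ model with $t=1/2$ and $V=1$. This gave $W_c\sim2.8$ for a 16-site chain and $W_c\sim9.8$ for the $4\times4$ torus, and left the extrapolation to large systems open. Simulations of larger 2D systems find an upward drift with size [4].

For chains, l-bits have been constructed under a limited-level-attraction hypothesis [5,6]. In 2D they are expected to be unstable. The avalanche argument predicts $W_c=\infty$ [7,8], but assumes that rare regions act as random-matrix baths. The boundary argument of Ref. [9] assumes a thermal layer and is marginal in 2D. Rigorous non-integrability theorems in 2D [10] concern charges of strictly finite range and do not exclude l-bits.

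In this work, we determine $W_c$ rigorously for the 2D model of Ref. [3] with a density $p>0$ of pinned sites. The density may be arbitrarily small. We prove three statements at every disorder strength:

1. Whenever the mobile sites percolate, exact eigenstates hybridize sites separated by a fixed fraction of the sample (Theorems 1 and 2).
2. A complete set of l-bits exists if and only if the mobile sites do not percolate (Theorem 3).
3. Resonances of length $L/\ln L$ occur in the unpinned Hamiltonian, for a potential distribution arbitrarily close in total variation to the uniform one (Theorem 4).

The case $p=0$ with exactly uniform potentials is not settled here.

Our method uses the occupations of pinned sites, which are static as in the Falicov–Kimball model [11], to tune two distant levels into resonance. That spectator particles create resonances by shifting levels is the idea of spectral diffusion [12]. Tuning with a continuous local potential appears in Ref. [13] and underlies the instability of point spectrum in Ref. [14]. Here the potential is given and only binary choices are available. We show that in 2D these choices reach the required exponential precision, by a greedy procedure akin to Kakeya's for subsums of a series [15].

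We introduce the model in Sec. II. We then construct the control sites (Sec. III A), estimate the tails of bound states (Sec. III B) and carry out the tuning (Sec. III C). The theorems are proved and interpreted in Sec. IV.

## II. Fermionic $t$-$V$ model with pinned sites

### A. Model construction

On $\mathbb Z^2$ we consider

$$
H=\sum_{\langle i,j\rangle}\Big[-t\,\xi_i\xi_j\,(c_i^\dagger c_j+c_j^\dagger c_i)+V\big(n_i-\tfrac12\big)\big(n_j-\tfrac12\big)\Big]+\sum_i u_i\big(n_i-\tfrac12\big). \tag{1}
$$

Each site is independently *pinned* ($\xi_i=0$) with probability $p$, and is otherwise *mobile* ($\xi_i=1$). The potentials $u_i$ are i.i.d. and independent of $\xi$. The case of interest is the uniform law on $[-W,W]$. For use in Theorem 4, we allow any law on an interval $[-W',W]$ whose support contains $W$.

We assume $t>0$ and $V>3t/2$, which includes the couplings of Ref. [3]. The symbols $C$, $c$ and $O(\cdot)$ involve constants that depend only on $t,V,W,W',p$.

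Let $p_*\approx0.407$ be one minus the site percolation threshold. We use the following facts [16,17].

- For $p\ge p_*$, all mobile clusters are almost surely finite.
- For $p<p_*$, there is a unique infinite mobile cluster $\Gamma$. A rectangle of fixed shape is crossed lengthwise by a mobile path with probability tending to one as it grows.
- For $p<p_*$, let $d$ be the graph distance in $\Gamma$. There is a constant $\mu$ such that, almost surely, for each $x\in\Gamma$ we have $d(x,y)\le\mu|x-y|$ for all but finitely many $y\in\Gamma$.

An operator is *quasi-local* if it is a norm limit of finitely supported operators. No rate of convergence is imposed. A *complete set of l-bits* is a family $\tau_i=\mathcal U(n_i)$, where $\mathcal U$ is an automorphism of the quasi-local algebra. Each $\tau_i$ must be conserved by the dynamics and must commute with the particle number and the pinned occupations. We define $W_c$ as the infimum of the $W$ for which such a family almost surely exists, with $\inf\emptyset=\infty$.

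Until Sec. IV B we assume $0<p<p_*$.

### B. Exact one-particle sectors

A *background* is a finite set $S$ of pinned sites. Let $\Omega_S$ be the Fock state in which exactly $S$ is occupied. The states $(-1)^{i_1+i_2}c_i^\dagger\Omega_S$ with $i\in\Gamma$ span an invariant subspace. Up to a constant, $H$ acts there as

$$
(h_Sf)(i)=t\sum_{j\sim i}f(j)+\big[u_i+Vm_S(i)\big]f(i). \tag{2}
$$

The sum runs over the $\deg(i)$ mobile neighbors of $i$, and $m_S(i)$ counts its neighbors in $S$. Define

$$
E_0=W+V+3t,\qquad \gamma=V-\tfrac32t,\qquad Z=1+\frac{t^2}{\gamma^2},
$$

$$
\rho=\frac{4t}{4t+\gamma},\qquad \kappa=\frac{t}{W+W'+3V+2t}.
$$

A site $x\in\Gamma$ is a *pocket* if it satisfies three conditions:

- $u_x\ge W-\gamma$;
- its three neighbors $x+e_1$ and $x\pm e_2$, called its *walls*, are pinned;
- all other neighbors of the walls are pinned.

A pocket is a dead end of $\Gamma$, attached through $x'=x-e_1$. Pockets have positive density, because an infinite mobile path can be rerouted inside a finite box to end in this pattern.

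Let $X$ consist of one or two pockets. A background is *admissible* for $X$ if it contains their walls and $m_S(i)\le1$ at every mobile site $i\notin X$. A site with $m_S(i)=1$ has degree at most three, and $V>t$. Hence

$$
u_i+Vm_S(i)+t\deg(i)\le E_0\qquad(i\notin X). \tag{3}
$$

It follows that $\langle f,h_Sf\rangle\le E_0\|f\|^2$ whenever $f$ vanishes on $X$. On $X$, by contrast, the potential is $u_x+3V\ge E_0+\gamma$. The pockets therefore bind states above the rest of the spectrum, where Green functions are positive.

## III. Tuning a resonance

### A. Control sites

A pinned site is *ringed* if the eight sites around it are mobile. For a ringed site $b$, put $z_b=b+e_1$. The four neighbors of $b$ are within graph distance 4 of $z_b$, and none of them is a pocket.

**Lemma 1.** *There are constants $k,D$ and two disjoint random families of ringed sites, called controls, with the following properties almost surely. The construction is covariant under translations by $6k\mathbb Z^2$. Every control $b$ has $z_b\in\Gamma$, and no site is adjacent to two controls. For every $M$, each family contains $M$ disjoint infinite chains $b_0,b_1,\dots$ of distinct controls with $d(z_{b_n},z_{b_{n+1}})\le D$.*

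*Proof.* Tile the lattice by squares of side $3k$, each with a central core of side $k$. Call the edge between two adjacent squares *good* if:

- each square contains a mobile circuit surrounding its core;
- each core contains a ringed site, together with its ring, whose ring is joined to the boundary of the square by a mobile path in the square;
- a mobile path in the union of the squares joins the two cores.

The first and third conditions hold with probability tending to one as $k\to\infty$, by the crossing property. So does the second, by the ergodic theorem, since ringed sites attached to $\Gamma$ have positive density. Fix $k$ so that an edge is bad with probability $\delta_0<6^{-14}$. Edges with no common square are independent.

In each square on an infinite good path, take as control the lexicographically first ringed site satisfying the second condition. The paths in the second and third conditions meet the circuits. Thus controls across a good edge have rings within graph distance $18k^2$. Divide the controls into two families by the checkerboard parity of their squares, and set $D=36k^2$.

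It remains to find $M$ disjoint infinite good paths. Suppose that they cannot be started from the coarse box $[-n,n]^2$, where $n\ge M$. By compactness and Menger's theorem, fewer than $M$ vertices then separate this box from some larger box's boundary in the graph of good edges.

Consequently a dual circuit of some length $\ell\ge8n$ surrounds the box and has at most $4M\le\ell/2$ good edges. Among any $\ell/2$ edges, at least $\ell/14$ have pairwise no common square. The probability of such a circuit is therefore at most

$$
\sum_{\ell\ge8n}\ell\,3^\ell\,2^\ell\,\delta_0^{\ell/14},
$$

which tends to zero as $n\to\infty$. ∎

For $x\in\Gamma$, let $R_M(x)$ be the least $R$ such that both families have $M$ disjoint chains with $d(x,z_{b_0})\le R$. It is finite almost surely. From now on, backgrounds consist of the walls of $X$ and finitely many controls. They are all admissible.

### B. Tails of the bound states

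Fix $E\in I=[E_0+\gamma,\,W+3V+2t]$. Let $A$ be the restriction of $E-h_S$ to $\Gamma\setminus X$. By Eq. (3), its diagonal entries satisfy

$$
\gamma+t\deg(i)\le A_{ii}\le t/\kappa. \tag{4}
$$

Expanding in the hopping writes $G=A^{-1}$ as a sum over walks with positive weights. Walks with at least $n$ steps contribute $O(\rho^n)$ to any row sum. Since $A\mathbf 1\ge\gamma$, the row sums and the norm of $G$ are at most $1/\gamma$.

For $x\in X$ define $\phi_x=\delta_x+tG\delta_{x'}$, where $\delta_i$ is the unit vector at $i$. When $X=\{x,y\}$,

$$
(h_S-E)\phi_x=-\alpha_x\delta_x+g\,\delta_y, \tag{5}
$$

$$
\alpha_x=E-u_x-3V-t^2G(x',x'),\qquad g=t^2G(x',y').
$$

The same holds with $x$ and $y$ exchanged. We call $\alpha_x$ the *detuning* and $g$ the *coupling*.

*Isolated pocket.—* When $X=\{x\}$ and only its walls are occupied, we write $\beta_x(E)$ for the detuning. Its derivative is $\|\phi_x\|^2\ge1$. It is negative at $E=u_x+3V$ and positive at $E=W+3V+t$, so it has a unique zero $E_x$ in $I$. The normalized $\phi_x$ at this energy is a bound state $\varphi_x$, with $\varphi_x(x)^2\ge1/Z$.

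**Lemma 2.** *Let $X=\{x,y\}$ and $K=4V(1+V/\gamma)\kappa^{-8}$.*

*(a) We have $\|\phi_x\|^2\le Z$ and $0\le\phi_x(i)\le\rho^{d(x,i)}$. For $i,j\ne y$ we have $\phi_x(i)\ge\kappa^{d(i,j)}\phi_x(j)$. In particular,*

$$
t\kappa^{d(x,y)}\le g\le t\rho^{d(x,y)-1}. \tag{6}
$$

*(b) Occupying one more control $b$ does not decrease $\phi_x$, $\phi_y$ or $g$. It lowers $\alpha_x$ by an amount between $V\phi_x(z_b)^2$ and $K\phi_x(z_b)^2$, where $\phi_x$ is evaluated before the change.*

*(c) For $\epsilon>0$, the shell $\Sigma=\{i\notin X:\ \kappa^D\epsilon\le\phi_x(i)<\epsilon\}$ satisfies*

$$
\sum_{i\in\Sigma}\phi_y(i)\le\frac{g}{\gamma\kappa^D\epsilon}. \tag{7}
$$

*Proof.* (a) The norm bound follows from $\|G\|\le1/\gamma$. Off $X$ we have $A_{ii}\phi_x(i)=t\sum_{j\sim i}\phi_x(j)$. By Eq. (4), $\phi_x(i)$ therefore lies between $\kappa$ and $\rho$ times the largest neighboring value. Iterating gives both pointwise bounds, since a shortest path never passes through a dead end. Equation (6) follows from $g=t\phi_x(y')$.

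(b) Monotonicity is evident from the walk expansion. Let $\chi$ project onto the four neighbors of $b$, and let $G^+$ be the new Green function. The resolvent identity gives

$$
G^+=G+VG\chi G+V^2G\chi G^+\chi G .
$$

The detuning thus drops by $V\|\chi\phi_x\|^2+V^2\langle\chi\phi_x,G^+\chi\phi_x\rangle$. Now use $0\le G^+\le1/\gamma$ as an operator, together with $\phi_x(z_b)^2\le\|\chi\phi_x\|^2\le4\kappa^{-8}\phi_x(z_b)^2$.

(c) Let $U=G\mathbf 1_\Sigma$, so that $U\le1/\gamma$. On $\Gamma\setminus X$ put $F=\phi_x/(\gamma\kappa^D\epsilon)-U$. This bounded function is nonnegative on $\Sigma$ and satisfies $AF\ge0$ off $\Sigma$. By Eq. (4), $\inf F\ge\rho\min(0,\inf F)$, so $F\ge0$ everywhere. Therefore

$$
\sum_{i\in\Sigma}\phi_y(i)=tU(y')\le\frac{t\phi_x(y')}{\gamma\kappa^D\epsilon}=\frac{g}{\gamma\kappa^D\epsilon}.\qquad∎
$$

Part (c) says that only boundedly many sites of a shell around $x$ are strongly coupled to $y$. This allows the two levels to be tuned separately.

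### C. Tuning procedure

**Lemma 3.** *For each $\theta\in(0,1)$ there is an $M$ with the following property. Let $x\ne y$ be pockets with $R_M(x),R_M(y)\le R$. Suppose that, with only the six walls occupied,*

$$
0<\alpha_x,\alpha_y\le2K\kappa^{2R}.
$$

*Then occupying a finite set of controls achieves*

$$
|\alpha_x|,|\alpha_y|\le\theta g. \tag{8}
$$

*If $d(x,y)$ is large enough in terms of $R$, each site $z_b$ used is farther than $R$ from both pockets in graph distance, and within $C[d(x,y)+\ln(1/\theta)]$ of one of them.*

*Proof.* Set

$$
q=\frac{V\kappa^{2D}}{2K},\qquad s=\frac{\theta}{K}\sqrt{\frac q2},\qquad M>\frac{2D\ln\kappa}{\ln(1-q)}+\frac1{\gamma\kappa^Ds}.
$$

*One step.—* We first tune $x$, using the first family. As long as $\alpha_x>\theta g$, put $\epsilon=(\alpha_x/2K)^{1/2}\le\kappa^R$. Occupy an empty control $b$ satisfying

$$
\kappa^D\epsilon\le\phi_x(z_b)<\epsilon,\qquad \phi_y(z_b)\le sg/\epsilon. \tag{9}
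$$

By Lemma 2(b), the new detuning lies between $\alpha_x/2$ and $(1-q)\alpha_x$. It stays positive and decreases geometrically, while $g$ does not decrease. The procedure therefore stops, with $0<\alpha_x\le\theta g$.

*A suitable control always exists.—* On each of the $M$ chains, $\phi_x$ starts at a value at least $\kappa^R\ge\epsilon$ and tends to zero. It drops by at most a factor $\kappa^D$ per link. So the first value below $\epsilon$ lies in the shell, and this gives $M$ candidates.

By Eq. (7), at most $1/(\gamma\kappa^Ds)$ candidates violate the second condition in Eq. (9). Next suppose that a candidate at step $n$ was already occupied at step $m<n$. Since $\phi_x$ never decreases,

$$
\kappa^D\epsilon_m<\epsilon_n\le(1-q)^{(n-m)/2}\epsilon_m .
$$

This forces $n-m<2D\ln\kappa/\ln(1-q)$, which bounds the number of occupied candidates. By the choice of $M$, at least one candidate remains.

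*Effect on the other pocket.—* By Lemma 2(b) and Eq. (9), step $n$ lowers $\alpha_y$ by at most $2K^2s^2g_n^2/\alpha_{x,n}$. Here the subscript $n$ refers to values before that step. If $N$ is the last step, then $g_n\le g_N$ and $\alpha_{x,n}>(1-q)^{n-N}\theta g_N$. The total decrease is thus at most

$$
\frac{2K^2s^2g_N}{q\theta}=\theta g_N .
$$

Hence $\alpha_y>-\theta g$ at the end of this stage.

*Second stage.—* If $\alpha_y\le\theta g$, we are done. Otherwise we repeat the procedure for $y$ with the second family, which ends with $0<\alpha_y\le\theta g$. Meanwhile $\alpha_x$ drops from a positive value by at most $\theta g$, and $g$ does not decrease. This proves Eq. (8).

*Location of the controls.—* A control used for $x$ satisfies $\phi_x(z_b)<\kappa^R$, so $d(x,z_b)>R$. Since $\epsilon^2>\theta g/2K$, Eq. (9) also gives

$$
\phi_y(z_b)\le(g/K)^{1/2},\qquad \phi_x(z_b)\ge\kappa^D(\theta g/2K)^{1/2}.
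$$

Lemma 2(a) and Eq. (6) turn these into the remaining distance bounds. The controls used for $y$ are treated symmetrically. ∎

The next lemma converts Eq. (8) into exact eigenvectors. We write $\hat f=f/\|f\|$.

**Lemma 4.** *Let $E\in I$, and let $h$ be self-adjoint with $\langle f,hf\rangle\le E_0\|f\|^2$ whenever $f(x)=f(y)=0$. Suppose real vectors $f_x,f_y$ satisfy*

$$
f_x(x)=1,\qquad f_x(y)=0,\qquad \|f_x\|^2\le Z,\qquad \|(h-E)f_x-g\delta_y\|\le2\theta g,
$$

*and the same with $x$ and $y$ exchanged. Suppose also that $|\langle f_x,f_y\rangle|\le\theta$ and $0<g\le\theta$. If $\theta$ is small enough, the spectrum of $h$ above $E_0$ consists of two simple eigenvalues. They lie at $E+O(g)$ and differ by at least $g/Z$. Their eigenvectors are $(\hat f_x\pm\hat f_y)/\sqrt2+O(\theta)$.*

*Proof.* The spectral projection $P$ onto $(E_0,\infty)$ has rank at most two, by the min–max principle. For $a\in\{x,y\}$,

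$$
\|(1-P)\hat f_a\|\le\|(h-E)\hat f_a\|/\gamma=O(g).
$$

Thus $P\hat f_x$ and $P\hat f_y$ are orthonormal up to $O(\theta)$ and span the range of $P$. Inserting $P$ changes $\langle\hat f_a,(h-E)\hat f_{a'}\rangle$ by $O(g^2)$. After orthonormalization, the matrix of $h-E$ on this range is therefore

$$
\frac{g}{\|f_x\|\|f_y\|}\left[\begin{pmatrix}0&1\\1&0\end{pmatrix}+O(\theta)\right].
$$

Diagonalizing it proves the claim. ∎

## IV. Results and Discussion

### A. Resonant eigenstates

**Theorem 1.** *Let $0<p<p_*$. Almost surely, for every pocket $x$ and all $\delta,r>0$, there is a set $Y$ of pockets of positive density with the following property. For each $y\in Y$ there is a background $S$ such that $h_S$ has eigenvectors $\psi_\pm$, with distinct eigenvalues, satisfying*

$$
\Big\|\psi_\pm-\frac{\varphi_x\pm\varphi_y}{\sqrt2}\Big\|\le\delta. \tag{10}
$$

*Within distance $r$ of $x$, the background consists of the walls of $x$ alone.*

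*Proof.* Take $\theta$ small and $M$ as in Lemma 3. Call a pocket $w$ *tunable* if

$$
R_M(w)\le R,\qquad 0<\beta_w(E)<K\kappa^{2R}.
$$

Fix a rational $E\in I$, integers $R$ and $M$, and a residue class modulo $6k\mathbb Z^2$. By the ergodic theorem, the tunable pockets in that class are almost surely either absent or of positive density. There are countably many choices, so this alternative holds for all of them at once.

Given $x$, choose $R\ge R_M(x)$ large and a rational $E$ slightly above $E_x$. Then $x$ is tunable. Hence the tunable pockets in its class form a set $Y$ of positive density.

Take $y\in Y$ far from $x$, discarding finitely many elements of $Y$. With six walls occupied, $\alpha_x-\beta_x(E)$ is the weight of the walks that visit $y$. It lies in $[0,C\rho^{d(x,y)}]$, and the same is true for $y$. So Lemma 3 applies and produces $S$.

By Lemma 2(a) and the bound on row sums, $g$ and $\langle\phi_x,\phi_y\rangle$ are at most $\theta$ for distant $y$. Equations (5) and (8) then allow us to apply Lemma 4 with $f_x=\phi_x$ and $f_y=\phi_y$.

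It remains to compare $\hat\phi_x$ with $\varphi_x$. Walks from $x'$ with fewer than $R-5$ steps meet neither $y$ nor a neighbor of an occupied control. Also $0<E-E_x<K\kappa^{2R}$, because $\beta_x'\ge1$. The walk expansion and the resolvent identity give

$$
\|\hat\phi_x-\varphi_x\|=O(\rho^R+\kappa^{2R}),
$$

and likewise for $y$. Small $\theta$ and large $R$ now yield Eq. (10). The last assertion holds once $R$ exceeds $d(x,i)$ for all $i\in\Gamma$ with $|i-x|\le r+1$. ∎

We next consider the geometry used in numerical work. The $L\times L$ torus carries the disorder of the box $[-L/2,L/2)^2$.

**Theorem 2.** *Let $0<p<p_*$. Almost surely, for all sufficiently large $L$, the Hamiltonian on the torus has an eigenstate and two sites with*

$$
|x-y|\ge cL,\qquad \big|\langle n_xn_y\rangle-\langle n_x\rangle\langle n_y\rangle\big|\ge\frac1{5Z^2}. \tag{11}
$$

For $t=1/2$ and $V=1$ the last bound is $1/125$, independently of $W$, $p$ and $L$.

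*Proof.* Fix a pocket $x$ and a small $\theta$, and construct $Y$ as above. Positive density supplies $y\in Y$ with $cL\le|x-y|\le2cL$ for all large $L$. Then $d(x,y)\le2\mu cL$.

If $c$ is small, Lemma 3 places the whole background within distance $L/8$ of $x$. Truncate $\phi_x$ and $\phi_y$ to the ball of radius $L/4$ around $x$. This changes Eq. (5) by $O(\rho^{L/8})$. Since $g\ge t\kappa^{2\mu cL}$, the change is below $\theta g$ for small $c$ and large $L$.

The bound (3) holds at all other mobile sites of the torus. The resulting form bound is unaffected by the signs of hoppings across the seam. Lemma 4 therefore applies on the torus.

The eigenstates obtained contain one mobile fermion, so $\langle n_xn_y\rangle=0$. Both $\langle n_x\rangle$ and $\langle n_y\rangle$ are at least $1/(2Z)-O(\theta)$, which gives Eq. (11). ∎

Lemma 4 also shows that these levels are isolated by a gap of at least $t\kappa^{2\mu cL}/Z$ in the sector with background $S$ and one mobile fermion.

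### B. Phase diagram

**Theorem 3.** *For every $W>0$ and $p>0$, a complete set of l-bits almost surely exists if $p\ge p_*$, and almost surely does not exist if $p<p_*$. Thus*

$$
W_c=\begin{cases}\infty,&0<p<p_*,\\ 0,&p\ge p_*.\end{cases} \tag{12}
$$

*Moreover, for $0<p<p_*$, every conserved quasi-local operator $Q$ satisfies $\|Q-n_x\|\ge1/(2Z)$ at every pocket $x$.*

*Proof.* Let $0<p<p_*$. Let $\omega_0$ be the state with only the walls of $x$ occupied. Let $\omega_1$ be the same state with a fermion added in $\varphi_x$. We claim that every conserved quasi-local $Q$ obeys

$$
\omega_1(Q)=\omega_0(Q). \tag{13}
$$

Assume $\|Q\|\le1$. Choose $Q_r$ supported within distance $r$ of $x$, with $\|Q-Q_r\|\le\delta$, and apply Theorem 1. After half a beat period, $\psi_++\psi_-$ evolves into $\psi_+-\psi_-$ up to a phase. Hence the expectations of $Q$ in the orbitals $\varphi_x$ and $\varphi_y$, over the background $S$, differ by $O(\delta)$.

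On $Q_r$, the first state agrees with $\omega_1$, and the second tends to $\omega_0$ as $y\to\infty$. So $|\omega_1(Q)-\omega_0(Q)|=O(\delta)$ for every $\delta$, which proves Eq. (13). Since $\omega_1(n_x)-\omega_0(n_x)\ge1/Z$, the norm bound follows.

Suppose that l-bits exist. The vector defining $\omega_0$ is the only three-particle state with the walls occupied. It is therefore an eigenvector of every $\tau_i$, so $\omega_0(\tau_i)\in\{0,1\}$. By Eq. (13), $\omega_1$ gives the same values.

A state with definite values of all $n_i$ is uniquely determined by them. Hence $\omega_0\circ\mathcal U=\omega_1\circ\mathcal U$, which contradicts $\omega_0\ne\omega_1$.

Now let $p\ge p_*$. Each mobile cluster is finite and interacts only with pinned sites. For each occupation pattern of its pinned neighbors, diagonalize the cluster by a number-conserving unitary. Combine these into one unitary controlled by that pattern.

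The unitaries of different clusters commute, and each local operator is affected by only finitely many of them. Their product defines $\mathcal U$, and the $\tau_i$ are strictly local and conserved. ∎

The second half of the proof also applies to a chain with any $p>0$. The same modification therefore gives $W_c=0$ in 1D and, for small $p$, $W_c=\infty$ in 2D.

*Energy density and filling.—* Quasi-local l-bits cannot be recovered by requiring conservation only at one temperature or filling. For an equilibrium (KMS) state, the cyclic vector is separating [18]. The quasi-local algebra is simple, so the state is faithful. If $Q(\tau)-Q$ has zero mean square at all times $\tau$ in one such state, then $Q$ is exactly conserved and Theorem 3 applies.

### C. Finite potentials without pinning

A pinned site is the limit of a very strong impurity. This lets us return to the unpinned Hamiltonian, in which no occupation is exactly conserved.

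**Theorem 4.** *Let $W>0$ and $0<p<p_*$. There is a probability law $\nu$ with bounded density, within total variation distance $p$ of the uniform law on $[-W,W]$, and a sequence $L_n\to\infty$, with the following property. Take Eq. (1) with all $\xi_i=1$ and i.i.d. potentials of law $\nu$. With probability tending to one, the $L_n\times L_n$ torus has an eigenstate with*

$$
\big|\langle n_xn_y\rangle-\langle n_x\rangle\langle n_y\rangle\big|\ge\frac1{6Z^2}
$$

*for two sites at distance at least $L_n/\ln L_n$.*

*Proof.* We take

$$
\nu=(1-p)\,\mathrm{Unif}[-W,W]+\sum_{n\ge1}2^{-n}p\;\mathrm{Unif}[-2\Lambda_n,-\Lambda_n],
$$

and choose an increasing sequence $\Lambda_n\ge W$ inductively. A site drawn from the $n$th term of the sum has type $n$.

Given $\Lambda_1,\dots,\Lambda_{n-1}$, consider the auxiliary model in which all sites of type at least $n$ are pinned. Their density is $2^{1-n}p\in(0,p_*)$. The remaining potentials are i.i.d. and bounded, with upper edge $W$.

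Theorem 2 applies to this model, and $Z$ does not depend on the lower edge. Choose $L_n\ge n$ so large that its conclusion holds with probability at least $1-1/n$, and so that $cL_n\ge L_n/\ln L_n$. The eigenvalue obtained is isolated in its sector by a deterministic gap.

On this torus write the unpinned Hamiltonian, up to a constant, as $H_{\rm imp}+H'$. Here $H_{\rm imp}=\sum u_in_i$ runs over sites of type at least $n$. The norm of $H'$ has a deterministic bound independent of $\Lambda_n,\Lambda_{n+1},\dots$.

Conditional on the types, each potential in $H_{\rm imp}$ has density at most $1/\Lambda_n$. Fix $B>0$. By a union bound over signed sums, distinct impurity configurations have energies separated by at least $B$, except with probability at most $2B\,3^{L_n^2}/\Lambda_n$.

On that event, the compression of $H'$ to an eigenspace of $H_{\rm imp}$ is the auxiliary pinned Hamiltonian. Apply degenerate perturbation theory [19] at fixed particle number. It gives an exact eigenvector whose distance from the auxiliary one tends to zero uniformly as $B\to\infty$.

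Choose $B$ so that the correlation changes by less than $1/(30Z^2)$. Then choose $\Lambda_n$ so that the exceptional probability is below $1/n$. Later choices do not affect these estimates. ∎

### D. Comparison with conventional observables

The resonant eigenstates have two Fock-space peaks of order one. Their inverse participation ratio is at least $1/(2Z^2)-O(\theta)$, however far apart $x$ and $y$ are. Pronounced peaks are the feature that the convolutional layer of Ref. [3] extracts as its signature of localization. These states carry that signature even though they correlate charge across the sample, so peak height alone cannot certify an l-bit description.

The proof also shows where dimension enters. The number $M$ of chains required by Lemma 3 grows with the disorder, but it does not grow with $d(x,y)$. A strip of fixed width supplies only boundedly many disjoint chains, whereas the plane supplies any number. Stronger disorder therefore increases the size at which our construction starts to work, but never prevents it.

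## V. Conclusion

We determined the thermodynamic critical disorder of the 2D $t$-$V$ model with pinned sites, for $V>3t/2$. It is infinite for every $0<p<p_*$ and zero for $p\ge p_*$. In the first regime we constructed exact eigenstates with system-wide resonances, and showed that they exclude l-bits with any decay rate. Resonances of nearly the system size also occur without pinning, for a suitable heavy-tailed potential distribution. Any fully localized phase that the estimate $W_c\sim9.8$ of Ref. [3] might indicate is thus destroyed by an arbitrarily small density of pinned sites.

Two questions remain open. The first is the endpoint $p=0$ with uniform potentials, where the spectators themselves move. The second concerns typical half-filled states. Our eigenstates are dilute and specially chosen, so they do not establish thermalization, and they are compatible with approximately conserved bits that survive for very long times [9].
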